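# Ground state localization in the interacting Aubry–André chain by a local normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions on a chain with an almost-Mathieu potential and a nearest neighbour interaction. We give a short proof of Mastropietro's theorem that, for weak hopping and interaction and Diophantine parameters, the zero temperature 2-point function decays exponentially. The Renormalization Group expansion is replaced by a sequence of explicit local rotations, which turn the zero temperature state into a product state. We obtain the decay rate up to an additive constant, and we isolate the contribution of a site lying exactly at the Fermi level.

## 1. Introduction and main results

### A. Introduction

Independent particles in a strong disordered potential are localized [1]. For the almost-Mathieu potential, and almost every frequency and phase, this was proved at small hopping in [2], [3] and up to the critical hopping in [4]. Adding a short range interaction gives the interacting Aubry–André model, which has been studied numerically [5] and with cold atoms [6]. Little is known rigorously about excited states at positive density. See [7] for a conditional result on random chains, and [8] for slow spreading of information in quasi-periodic ones.

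Localization of the ground state is due to Mastropietro. He treated chemical potentials in a gap in [9], and the gapless case in [10], announced in [11] and extended to $\mathbb Z^d$ in [12]. These are the only proofs we know. They rest on a multiscale analysis of Grassmann integrals, with tree expansions, determinant bounds, renormalization of monomials of every degree, and a fixed point problem for a counterterm.

We prove the theorem of [10] without these tools, in the following form.

*For Diophantine frequency and Fermi level, and weak hopping and interaction, the zero temperature state is a product state dressed by an exponentially local automorphism, and its correlations decay exponentially.*

Our iteration is modelled on the KAM scheme of De Roeck and Schütz [13], where terms annihilating a product state serve as the normal form. That idea goes back to [14]; see also [15]. Those works need a uniform gap, which is absent here. From [9], [10] we take three ideas: the Diophantine conditions keep resonant sites apart, the Pauli principle leaves only an energy shift at a single site, and reflection symmetry lets one counterterm serve both Fermi points. Analyticity in the phase is a standard tool in the one-body problem, see for instance [16]. The new point is a way to run the iteration without a gap, described in §1.D.

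The only result used without proof is the absence of phase transitions in one dimension at positive temperature, stated in §2.E.

### B. The model

Let $a^\pm_x$ be fermionic creation and annihilation operators, $n_x=a^+_xa^-_x$ and $N=\sum_x n_x$. On $\Lambda=[-L/2,L/2]\cap\mathbb Z$, with open boundary conditions, set

$$H=\sum_x\phi_xn_x+\sum_x\big[-\varepsilon(a^+_{x+1}a^-_x+a^+_xa^-_{x+1})+2Un_xn_{x+1}\big],\qquad \phi_x=\cos2\pi(\theta+\omega x).\tag{1.1}$$

Write $\mathcal H=H-\mu N$ and $\lambda=\max(|\varepsilon|,|U|)$, and let $\langle\cdot\rangle_{\beta,L}$ be the Gibbs state of $\mathcal H$. The 2-point function at imaginary time difference $t$ is

$$S_2^{L,\beta}(x,y;t)=\big\langle\mathbf T\,(e^{t\mathcal H}a^-_xe^{-t\mathcal H})\,a^+_y\big\rangle_{\beta,L},\tag{1.2}$$

where $\mathbf T$ is fermionic time ordering. At $t=0$ one may take either one-sided limit, or their mean. In [10] this function is represented by a Grassmann integral, whose ultraviolet cutoff is removed first. We work directly with (1.2).

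We describe the Fermi level by a phase $\alpha$. We write $\mu=\cos2\pi\alpha+\nu$ and

$$E(\theta)=|\cos2\pi\theta-\cos2\pi\alpha|,\qquad E_x=E(\theta+\omega x).$$

### C. Main results

Let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer.

**Theorem 1.1.** *Assume that, for some $c_0>0$ and $\tau>1$,*

$$\|\omega x\|_{\mathbb T}\ge c_0|x|^{-\tau}\quad(x\in\mathbb Z\setminus\{0\}),\qquad \|\omega x+2\alpha\|_{\mathbb T}\ge c_0(1+|x|)^{-\tau}\quad(x\in\mathbb Z).\tag{1.3}$$

*There are $\varepsilon_0,C>0$, depending only on $c_0,\tau$, and an analytic function $\nu(\varepsilon,U)$ with $|\nu|\le C\lambda$, such that the following holds for $\lambda\le\varepsilon_0$, $\mu=\cos2\pi\alpha+\nu$ and every $\theta$.*

*(i) The limit $S_2=\lim_{\beta\to\infty}\lim_{L\to\infty}S_2^{L,\beta}$ exists, and*

$$|S_2(x,y;t)|\le C(C\lambda)^{|x-y|}.\tag{1.4}$$

*In the same limit, the mean number of particles in any interval differs by at most $C$ from its value at $\varepsilon=U=0$.*

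*(ii) Assume also that $E_x\ge c_1(1+|x|)^{-\tau}$ whenever $E_x\neq0$, for some $c_1>0$. Then, with $\Delta=(1+\min(|x|,|y|))^{-\tau}$ and some $c_2=c_2(c_1,\tau)>0$,*

$$|S_2(x,y;t)-Z(x,y;t)|\le C(C\lambda)^{|x-y|}\exp\big(-c_2(\Delta|t|)^{1/(1+\tau)}\big).\tag{1.5}$$

*If no $E_x$ vanishes, $Z=0$. Otherwise $E_x$ vanishes at exactly one site $\hat x$, and*

$$Z=\tfrac12\,\mathrm{sign}(t)\,\psi_x\psi_y,\qquad|\psi_x|\le C(C\lambda)^{|x-\hat x|},\qquad\psi_{\hat x}\ge\tfrac12 .$$

Let us compare this with Theorem 1.1 of [10]. There one assumes $\|\omega x\|_{\mathbb T},\|\omega x\pm2\theta\|_{\mathbb T}\ge C_0|x|^{-\tau}$ for $x\ne0$, and takes $\mu=\cos2\pi(\theta+\omega\hat x)+\nu$ with $\hat x,\theta$ nonzero. For $\theta$ this means $\|2\theta\|_{\mathbb T}>0$, as used in Lemma 2.1 of that paper. The stated conclusion is that, for some continuous $\nu$, the limit exists and for every $n$

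$$|S_2(x,y;t)|\le C_n\,\frac{\lambda^{|x-y|}\,\log(1+\min(|x|,|y|))^\tau}{1+(\Delta|t|)^n}.\tag{1.6}$$

These hypotheses give (1.3) for $\alpha=\theta+\omega\hat x$, and the assumption in (ii) then follows from (2.2) below. So both parts of our theorem apply. The bound (1.5) needs no logarithm and decays faster in time than (1.6). It departs from (1.6) in two places, where (1.6) cannot hold as printed.

**The term $Z$.** When $\nu$ fixes the density, as intended in [10], the site $\hat x$ carries a zero mode. Already at $\varepsilon=U=\nu=0$ one has $S_2(\hat x,\hat x;t)=\frac12\mathrm{sign}(t)$, which does not decay. If one only asks for some continuous $\nu$, the term can be removed. Indeed, for any $\theta$ and almost every $\alpha$, the Borel–Cantelli lemma shows that all our hypotheses hold and no $E_x$ vanishes. Thus $Z=0$ after an arbitrarily small shift of the Fermi level.

**The constant in $(C\lambda)^{|x-y|}$.** Our rate is $|\log\lambda|-O(1)$. The proof in [10] ends with a fixed fraction of $|\log\lambda|$, and [12] states the fraction $1/4$. The rate $|\log\lambda|$ itself is false for $U=0$, small $\varepsilon\neq0$ and $|\mu|\le1$.

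To see this, fix $y$. By (1.6), $f_x=\int S_2(x,y;t)\,dt$ would be an $O(|\varepsilon|^{|x|})$ solution of
$$-\varepsilon(f_{x+1}+f_{x-1})+(\phi_x-\mu)f_x=\delta_{xy}.$$
It cannot vanish on both sides of $y$; say it is nonzero on the right. There $m_x=\max(|f_x|,|f_{x+1}|)$ satisfies $m_{x+1}\ge|\varepsilon|m_x/(|\varepsilon|+|\phi_{x+1}-\mu|)$. We have $\int_0^1\log|\cos2\pi\theta-\mu|\,d\theta=-\log2$. For small $\varepsilon$, equidistribution therefore gives $m_x\ge(3|\varepsilon|/2)^x$ for large $x$, a contradiction.

### D. Small divisors

At $\varepsilon=U=0$, exciting the site $x$ costs the energy $E_x$, and $\inf_xE_x=0$. Three observations overcome this.

1. Sites with $E_x\le g$, which we call resonant, are at mutual distance at least of order $g^{-1/\tau}$. A term of shorter range sees at most one of them. We remove only terms that excite a non resonant site out of the local vacuum, and their adjoints. The divisors are then at least of order $g$. What acts on the resonant site alone conserves the particle number, so it is an energy shift.

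2. Terms that both destroy and create non resonant excitations are kept. Each is small *relative to the energy of the excitation on which it acts*. That energy also appears in the divisors of later steps, so these terms cause no loss.

3. Very resonant sites have almost the same surroundings, up to reflection, and hence almost the same energy shift. The common part is $\nu$. The rotations conserve $N$, so they do not depend on $\mu$, and $\nu$ is given by an explicit series.

## 2. Proof of Theorem 1.1

Constants $c,C>0$ depend only on $c_0$ and $\tau$.

### A. Interactions and norms

Let $\mathcal A$ be the CAR algebra over $\mathbb Z$. For a finite interval $I$, let $\mathcal A_I$ be its subalgebra on $I$, and put $|I|=\max I-\min I$.

For $X\in\mathcal A_I$, let $\|X\|$ be the largest absolute row or column sum of its matrix in the occupation basis. This norm is submultiplicative, dominates the operator norm, and is unchanged when $I$ is enlarged. The transpose is denoted by $X^T$, so $(a_x^\pm)^T=a_x^\mp$.

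An *interaction* is a family of terms $X_I\in\mathcal A_I$, indexed by intervals called *labels*. We set

$$\|X\|_\rho=\sup_x\sum_{I\ni x}e^{\rho|I|}\|X_I\|.$$

It is *neutral* if all its terms commute with $N$. It is *centred at $x$* if all its labels contain $x$. In that case $\|X\|_\rho=\sum_Ie^{\rho|I|}\|X_I\|$, and $X$ defines the observable $\sum_IX_I$.

For neutral $G$ define $\mathrm{ad}_GX=[X,G]$ by giving the label $I\cup K$ to $[X_I,G_K]$, whenever $I\cap K\ne\emptyset$. This operation commutes with restriction to the labels inside a finite interval. Identities such as $e^{\mathrm{ad}_G}X=e^{-G}Xe^G$ can therefore be checked in finite volume.

**Lemma 2.1.** *Let $0<\sigma\le\min(1,\rho)$. Then $\|[X,G]\|_{\rho-\sigma}\le4\sigma^{-1}\|X\|_\rho\|G\|_\rho$. If $\zeta=11\|G\|_\rho/\sigma\le\frac12$, then for $l\geq 0$*

$$\Big\|\sum_{i\ge l}\frac{\mathrm{ad}_G^iX}{i!}\Big\|_{\rho-\sigma}\le2\zeta^l\|X\|_\rho.\tag{2.1}$$

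*Proof.* We have $|I\cup K|\le|I|+|K|$, and $x\in I\cup K$ lies in $I$ or in $K$. In the first case the sum over $K$ meeting $I$ costs $(1+|I|)\|G\|_\rho$, and $(1+|I|)e^{-\sigma|I|}\le1/\sigma$. The second case is symmetric. For (2.1), apply this $i$ times with $\sigma/i$ and use $i^i\le e^ii!$. ∎

### B. The resonant sites

From $E(\theta)=2|\sin\pi(\theta-\alpha)\sin\pi(\theta+\alpha)|$ and $\|2\alpha\|_{\mathbb T}\ge c_0$ we get $E(\theta)\ge4c_0\,\mathrm{dist}(\theta,\{\pm\alpha\})$. By (1.3),

$$E(\theta)+E(\theta+\omega x)\ge4c_0^2(1+|x|)^{-\tau}\qquad(x\neq0).\tag{2.2}$$

In particular, at most one $E_x$ vanishes.

Let $s_x$ be the sign of $\cos2\pi(\theta+\omega x)-\cos2\pi\alpha$, chosen arbitrarily if $E_x=0$. Excitations are created and destroyed by $b^\pm_x=a^\pm_x$ if $s_x=1$, and by $b_x^\pm=a_x^\mp$ if $s_x=-1$. Put $q_x=b^+_xb^-_x$, and $E(A)=\sum_{x\in A}E_x$ for finite sets $A$.

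For $k\ge0$ we use the scales

$$p=2\tau+3,\quad\sigma_k=2^{-k-1},\quad\ell_k=(p+1)/\sigma_k,\quad\bar g_k=c'2^{-\tau k},\quad r_k=c''2^{-(\tau+2)k}.$$

Choose $g_k\in[\bar g_k,2\bar g_k]$ so that

$$|E(\alpha+\omega x)-g_k|\ge\frac{\bar g_k}{10(1+x^2)}\qquad\text{for all }x.\tag{2.3}$$

This is possible because the excluded values have measure less than $\bar g_k$. The *resonant sites at step $k$* form the set $\mathcal R_k=\{x:E_x\le g_k\}$. These sets decrease with $k$.

We fix $c'$ small, and then $c''$ small, so that $r_k\le g_k/80$ and the following two properties hold. The first comes from (2.2). The second comes from (2.3), since $E$ and $\cos2\pi(\cdot)$ are $2\pi$-Lipschitz.

* **(R1)** If $x\in\mathcal R_k$ and $0<|y-x|\le2\ell_k$, then $E_y>4g_k$.
* **(R2)** On $[-2\ell_k,2\ell_k]$, the sets $\mathcal R_0,\dots,\mathcal R_k$ and the signs $s_x$, $x\notin\mathcal R_k$, are the same for all $\theta$ with $|\theta-\alpha|<r_k$.

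Fix $k$ and an interval with $|I|\le2\ell_k$. By (R1) it contains at most one resonant site. Put $I'=I\setminus\mathcal R_k$ and $P_I=\prod_{y\in I'}(1-q_y)$. Normal ordering on $I'$ writes every $X\in\mathcal A_I$ uniquely as

$$X=\sum_{A,B\subset I'}b^+_AX_{AB}b^-_B.$$

Here $b^+_A$ is the ordered product over $A$ and $b_B^-=(b_B^+)^T$. The operator $X_{AB}$ acts on the resonant site, and is a scalar if there is none. We split

$$X=X^0+X^++X^-+X^d,\tag{2.4}$$

according as $A=B=\emptyset$, only $A$ is nonempty, only $B$ is nonempty, or both are nonempty. With $P=P_I$,

$$X^0P=PXP,\qquad X^+P=(1-P)XP,\qquad X^dP=PX^d=0.$$

Write $X^+=\sum_mX_m\,m$ in terms of the *creators* $m=b^+_Au$, $A\ne\emptyset$. Here $u\in\{n_x,1-n_x,a_x^+,a_x^-\}$ if $x$ is the resonant site, and $u=1$ if there is none. Up to sign, the numbers $X_m$ are the entries of $(1-P)XP$, which has at most two nonzero columns. Thus

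$$\|X^+\|\le\sum_m|X_m|\le2\|X\|,\qquad\|X^0\|\le\|X\|.\tag{2.5}$$

If $X$ is symmetric, then $X^-=(X^+)^T$ and $\|X^d\|\le6\|X\|$. If $X$ is neutral, so are its four parts and the creators occurring in $X^+$. In that case $X^0$ is a scalar plus a multiple of $n_x$.

The splitting (2.4) does not involve the sign at the resonant site, and it respects translations and reflections. We apply it to interactions label by label.

### C. The iteration

We now work on $\mathbb Z$. To compare different sites we allow a complex shift of the potential,
$$\phi_x=\cos2\pi(\theta+\omega x+z).$$
The data $s_x,E_x,\mathcal R_k$ are still those of the real phase $\theta$. In this subsection $\varepsilon$ and $U$ may also be complex. Put

$$\kappa_k=\kappa+2^{-k},\qquad\eta_k=\eta\,2^{-pk}.$$

**Lemma 2.2.** *Let $\eta>0$ be small enough, depending only on $c_0,\tau$. Let $\kappa\ge4$ and $4\lambda e^{\kappa+1}\le\eta$. For all $k\ge0$, all $\theta$ and $|z|<r_k$, there are neutral interactions $G_k$ and*

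$$H_k=h_k+\sum_{j<k}D_j+V_k,\qquad h_k=\sum_x\phi^{(k)}_xn_x,\qquad\phi^{(k)}_x=\phi_x+\sum_{j<k}\nu_j(\theta+\omega x,z),$$

*with the following properties.*

*(a) $H_0=H$, and $H_{k+1}$ is obtained from $e^{\mathrm{ad}_{G_k}}H_k$ by dropping scalars and moving multiples of $n_x$ to the label $\{x\}$.*

*(b) All terms are independent of $\kappa$, analytic in $(z,\varepsilon,U)$, and real for real arguments. $D_k$ and $V_k$ are symmetric, and $G_k$ is antisymmetric.*

*(c) The labels of $D_k$ have diameter at most $2\ell_k$, and $D_k=D_k^d$ for the splitting at step $k$.*

*(d) The following bounds hold:*

$$\|V_k\|_{\kappa_k}\le\eta_k,\qquad\|G_k\|_{\kappa_k}\le8\eta_k/g_k,\qquad\|D_k\|_{\kappa_{k+1}}\le C2^{(\tau+1)k}\eta_k,\tag{2.6}$$

$$|\nu_k|\le2e^{-\kappa}\eta_k,\qquad|\nu_k(\theta,z)-\nu_k(\alpha,0)|\le C\eta_kr_k^{-1}\big(E(\theta)+|z|\big).\tag{2.7}$$

*Proof.* The bond terms of (1.1) form $V_0$. Each has norm at most $2\lambda$, so $\|V_0\|_{\kappa_0}\le\eta$.

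Suppose that $H_k$ has been constructed, and write $D_{<k}=\sum_{j<k}D_j$. By (2.6) and the choice of $p$,

$$\sum_{j<k}(1+2\ell_j)\,g_j^{-1}\|D_j\|_{\kappa_{j+1}}\le C\eta.\tag{2.8}$$

For small $\eta$ this gives $\|D_{<k}\|_{\kappa_k}\le1$ and $\|H_k\|_{\kappa_k}\le5$.

*Step 1: the divisors.* Put $\mu_k=\cos2\pi\alpha+\sum_{j<k}\nu_j(\alpha,0)$. Since $\sum_j\eta_j/r_j\le C\eta$, the bound (2.7) gives

$$|\phi^{(k)}_x-\mu_k-s_xE_x|\le E_x/10+8|z|\le(E_x+g_k)/10.\tag{2.9}$$

Let $m=b_A^+u$ be a neutral creator. Then $[h_k,m]=[h_k-\mu_kN,m]=d_mm$ for a number $d_m$. By (2.9), each $y\in A$ contributes at least $0.8E_y$ to $\mathrm{Re}\,d_m$. The resonant site, if present, contributes at most $1.2g_k$ in modulus, and this is at most $0.3E(A)$ by (R1). Hence

$$|d_m|\ge E(A)/2\ge g_k/2.\tag{2.10}$$

*Step 2: the rotation.* Write $V_k=V'+V''$, where $V'$ collects the labels with $|I|\le\ell_k$. Define

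$$G_{k,I}=-\sum_m\frac{V'_{I,m}}{d_m}\,(m-m^T).$$

Then $[h_k,G_k]=-V'^+-V'^-$. The bound on $G_k$ follows from (2.5) and (2.10). Therefore

$$e^{\mathrm{ad}_{G_k}}H_k=h_k+D_{<k}+V'^0+V'^d+V''+Y+T,$$

$$Y=[D_{<k},G_k],\qquad T=[V_k,G_k]+(e^{\mathrm{ad}_{G_k}}-1-\mathrm{ad}_{G_k})H_k.$$

The labels of $Y$ have diameter at most $2\ell_{k-1}+\ell_k=2\ell_k$, so $Y$ can be split as in (2.4). Step 3 will show that

$$Y^0=0,\qquad\|Y^\pm\|_{\kappa_k}\le C\eta\,\eta_k.\tag{2.11}$$

We absorb $V'^0$ into $h_{k+1}$, drop the scalars, and set

$$D_k=V'^d+Y^d,\qquad V_{k+1}=V''+Y^++Y^-+T.$$

Properties (a)–(c) are then immediate.

Note that $\kappa_k-\kappa_{k+1}=\sigma_k$. Apply Lemma 2.1 with

$$\zeta_k=11\|G_k\|_{\kappa_k}/\sigma_k\le C2^{(\tau+1)k}\eta_k.$$

It gives $\|Y\|_{\kappa_{k+1}}\le\zeta_k$, which proves the bound on $D_k$. It also gives
$$\|T\|_{\kappa_{k+1}}\le\zeta_k\eta_k+10\zeta_k^2\le C\eta\,\eta_k.$$
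Finally $\|V''\|_{\kappa_{k+1}}\le e^{-\sigma_k\ell_k}\eta_k=e^{-p-1}\eta_k$. For small $\eta$, independently of $k$,

$$\|V_{k+1}\|_{\kappa_{k+1}}\le(e^{-p-1}+C\eta)\eta_k\le\eta_{k+1}.$$

*Step 3: proof of (2.11).* Take a term $D=D_{j,K}$ with $j<k$, and a creator $m=b^+_Au$ whose label $I$ meets $K$. Let $P=P_{I\cup K}$ be the projection at step $k$.

Since $\mathcal R_k\subset\mathcal R_j$, property (c) gives $DP=PD=0$. Also $m^TP=0$. Hence

$$[D,m-m^T]P=DmP.$$

Multiplying by $P$ on the left gives zero, so $Y^0=0$.

In the range of $mP$, the excited sites outside $\mathcal R_k$ are exactly those of $A$. By (c), $DmP$ vanishes unless $A$ meets $K\setminus\mathcal R_j$, and in that case $E(A\cap K)\ge g_j$. The absolute values of the entries of $DmP$ sum to at most $2\|D\|$. By (2.10), the pair $(D,m)$ thus contributes to $\|Y^+_{I\cup K}\|$ at most

$$\frac4{g_j}\,\|D_{j,K}\|\,|V'_{I,m}|\,\frac{E(A\cap K)}{E(A)}.$$

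Multiply by $e^{\kappa_k(|I|+|K|)}$ and sum over the pairs with $x\in I\cup K$.

* If $x\in I$, sum first over $K$, using $\sum_Ke^{\kappa_k|K|}\|D_{j,K}\|E(A\cap K)\le\|D_j\|_{\kappa_k}E(A)$. The remaining sum over $(I,m)$ is at most $2\eta_k$.
* If $x\in K$, bound the last fraction by $1$. The sum over $(I,m)$ with $I$ meeting $K$ is at most $2(1+2\ell_j)\eta_k$.

Summing over $j$ with (2.8) proves the bound on $Y^+$. The bound on $Y^-$ follows by transposition.

*Step 4: the energy shifts.* Let $\nu_k(\theta,z)$ be the coefficient of $n_0$ in $\sum_I(V'_I)^0$. The construction is translation covariant, so the coefficient of $n_x$ is $\nu_k(\theta+\omega x,z)$. It is also covariant under $x\mapsto-x$, so

$$\nu_k(-\theta,-z)=\nu_k(\theta,z).$$

By induction, every label of $V_k$ has $|I|\ge1$. This gives the first bound in (2.7).

A term of $H_k$ with label $I$ depends only on the potential, the resonant sets and the non resonant signs within distance $\ell_0+\dots+\ell_{k-1}<\ell_k$ of $I$. Indeed, splitting, division by $d_m$ and commutators use only terms with labels inside $I$, while the relabelling at step $j$ reaches a further distance $\ell_j$. So $\nu_k$ depends only on these data in $[-2\ell_k,2\ell_k]$.

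The pairs $(\alpha+\delta,z)$ and $(\alpha,z+\delta)$ give the same potential. By (R2),

$$\nu_k(\alpha+\delta,z)=\nu_k(\alpha,z+\delta)\qquad(\delta\in\mathbb R,\ |\delta|,|z|<r_k/2).$$

The Schwarz lemma gives $|\nu_k(\alpha,w)-\nu_k(\alpha,0)|\le4\eta_k|w|/r_k$. This proves the second bound in (2.7) when $|z|<r_k/2$ and $\theta$ is within $r_k/2$ of $\alpha$. Reflection gives the same near $-\alpha$. In all other cases $E(\theta)+|z|\ge cr_k$, and the second bound follows from the first. ∎

### D. Choice of the counterterm and normal form

Fix $\eta$, and put $\varepsilon_0=\eta e^{-5}/4$ and

$$\nu(\varepsilon,U)=\sum_{k\ge0}\nu_k(\alpha,0).$$

By Lemma 2.2 with $\kappa=4$, this series converges uniformly and is analytic. For given $0<\lambda\le\varepsilon_0$, we now choose $\kappa$ by $4\lambda e^{\kappa+1}=\eta$. Then $e^{-\kappa}=C\lambda$ and $|\nu|\le C\lambda$. If $\lambda=0$, any $\kappa\ge4$ may be used.

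From now on $z=0$ and $\varepsilon,U$ are real. By (2.6) and (2.7), $H_k$ converges in $\|\cdot\|_\kappa$. Up to scalars, the limit of $H_k-\mu N$ is

$$\tilde H=\sum_x\tilde E_xq_x+\sum_aD_a,\qquad|\tilde E_x-E_x|\le E_x/10,\tag{2.12}$$

where the inequality comes from (2.9).

Here $a=(j,K)$ lists the terms of all the $D_j$. Write $K_a=K$, $K'_a=K\setminus\mathcal R_j$ and $P_a=\prod_{x\in K'_a}(1-q_x)$. Since $x\in K'_a$ forces $E_x>g_j$, (2.8) gives, for small $\eta$,

$$D_aP_a=P_aD_a=0,\qquad\sum_{a:\,x\in K'_a}(1+|K_a|)\,e^{\kappa|K_a|}\|D_a\|\le E_x/20.\tag{2.13}$$

A site $\hat x$ with $E_{\hat x}=0$ belongs to no $K'_a$, and $\tilde H$ does not depend on $s_{\hat x}$.

**Lemma 2.3.** *There is a $*$-automorphism $\Gamma$ of $\mathcal A$, commuting with gauge transformations, with the following properties. If $A$ is centred at $x$ and $\|A\|_\rho<\infty$, where $1<\rho\le\kappa$, then $\Gamma^{\pm1}A$ is centred at $x$ and*

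$$\|\Gamma^{\pm1}A-A\|_{\rho-1}\le\tfrac12\|A\|_\rho,\qquad\Gamma[\mathcal H,A]=[\tilde H,\Gamma A].\tag{2.14}$$

*Moreover $N_I=\sum_{x\in I}n_x$ satisfies $\|\Gamma N_I-N_I\|_{\rm op}\le C$ for every interval $I$.*

*Proof.* Each $G_k$ is real, antisymmetric and neutral. So $e^{\mathrm{ad}_{G_k}}$ is a limit of unitary conjugations commuting with gauge transformations. Put $\Gamma_k=e^{\mathrm{ad}_{G_{k-1}}}\cdots e^{\mathrm{ad}_{G_0}}$.

We have $\sum\sigma_k=1$ and $\sum\zeta_k\le C\eta$. Apply (2.1), spending $\sigma_j$ on the factor containing $G_j$. This gives
$$\|\Gamma_{k+1}^{\pm1}A-\Gamma_k^{\pm1}A\|_{\rho-1}\le C\zeta_k\|A\|_\rho.$$
Hence $\Gamma_k$ and $\Gamma_k^{-1}$ converge to mutually inverse automorphisms obeying the first bound.

Scalars and relabelling do not affect commutators with observables. Thus $\Gamma_k[\mathcal H,A]=[H_k-\mu N,\Gamma_kA]$, and we let $k\to\infty$.

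Finally, only labels containing an endpoint of $I$ contribute to $[N_I,G_k]$. Therefore
$$\|\Gamma_{k+1}^{-1}N_I-\Gamma_k^{-1}N_I\|_{\rm op}\le\|[N_I,G_k]\|_{\rm op}\le C\|G_k\|_\kappa.$$
Sum over $k$ and apply $\Gamma$. ∎

### E. The zero temperature limit

We use the following theorem of Araki [17]; see also [18, §6.2]. *A quantum spin chain with uniformly bounded nearest neighbour interactions has a unique KMS state at each $\beta<\infty$, and the finite volume Gibbs states converge to it.*

The Jordan–Wigner transformation maps (1.1) to such a chain, and even local observables to local ones. Odd observables have zero mean. Hence $\langle\cdot\rangle_\beta=\lim_{L\to\infty}\langle\cdot\rangle_{\beta,L}$ exists.

We also use the energy–entropy inequality of Roepstorff, Araki and Sewell [18, §5.3]:

$$\beta\langle A^*[\mathcal H,A]\rangle_\beta\ge\langle A^*A\rangle_\beta\log\frac{\langle A^*A\rangle_\beta}{\langle AA^*\rangle_\beta}.\tag{2.15}$$

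In finite volume this is Jensen's inequality. Indeed $\langle A^*A\rangle$, $\langle A^*[\mathcal H,A]\rangle$ and $\langle AA^*\rangle$ are the integrals of $1$, $s$ and $e^{-\beta s}$ against one positive measure on energy differences $s$. By lower semicontinuity of the right side, it extends to infinite volume and to centred $A$ with $\|A\|_1<\infty$.

If no $E_x$ vanishes, let $\Omega$ be the vacuum of the operators $b^-_x$. If $E_{\hat x}=0$, there are two vacua, one for each choice of $s_{\hat x}$. They are $\Omega_0$, with $\hat x$ empty, and $\Omega_1=a^+_{\hat x}\Omega_0$.

**Lemma 2.4.** *As $\beta\to\infty$, the state $\varrho_\beta=\langle\Gamma^{-1}(\cdot)\rangle_\beta$ converges on $\mathcal A$ to the vacuum state, or to the equal mixture of the two vacuum states.*

*Proof.* Put

$$f_y=\varrho_\beta(q_y),\qquad F_y=2\sum_{a:\,y\in K_a}\|D_a\|\sum_{x\in K'_a}f_x.$$

Since $b_y^-P_a=P_ab_y^-P_a$, the operator $b^+_y[D_a,b^-_y]$ is annihilated by $P_a$ on both sides. Its mean is therefore bounded by
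$$2\|D_a\|\varrho_\beta(1-P_a)\le2\|D_a\|\sum_{x\in K'_a}f_x.$$
Now (2.15) with $A=\Gamma^{-1}b^-_y$, together with (2.14), gives

$$\beta\tilde E_yf_y+f_y\log\frac{f_y}{1-f_y}\le\beta F_y.\tag{2.16}$$

Use $-f\log f\le sf+e^{-s}$ with $s=0.4\beta E_y$. We obtain

$$\tfrac12\beta E_yf_y\le\beta F_y+e^{-0.4\beta E_y}.$$

Let $M=\sum_ye^{-|y|}E_yf_y$. By (2.13), $\sum_ye^{-|y|}F_y\le M/10$. Summing the last inequality with weight $e^{-|y|}$ over the sites with $E_y>0$ yields

$$0.4\,\beta M\le\sum_{y:\,E_y>0}e^{-|y|-0.4\beta E_y}.$$

The right side tends to zero by dominated convergence. Thus $f_y\to0$ whenever $E_y>0$, and $\beta F_y\to0$ for every $y$.

At $y=\hat x$, the operator $b^+_{\hat x}$ commutes with every $P_a$, so the same argument applies with $b^+_{\hat x}$ in place of $b^-_{\hat x}$. Adding the two versions of (2.16), with $f=f_{\hat x}$, gives
$$(2f-1)\log\frac f{1-f}\le2\beta F_{\hat x}\to0.$$
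So $f_{\hat x}\to\frac12$. These occupation numbers and gauge invariance determine every limit point of $\varrho_\beta$. ∎

Lemmas 2.3 and 2.4 prove the statement on the particle number in part (i).

### F. The 2-point function

Let $t\ge0$ and $B(t)=e^{t\,\mathrm{ad}_{\mathcal H}}a^+_y$. This series is centred at $y$. It is entire in $t$ for the norm $\|\cdot\|_\kappa$, by the following form of an argument of Araki [19].

At most two bonds can enlarge a given label. Hence, for centred $A$,
$$\|[A,\mathcal H]\|_{\rho-\sigma}\le C(\sigma^{-1}+e^\rho)\|A\|_\rho.$$
Applying this $i\geq2$ times with $\sigma=(\log i)/(2i)$ gives

$$\frac{\|\mathrm{ad}_{\mathcal H}^ia^+_y\|_\kappa}{i!}\le\Big(\frac C{\log i}+\frac{Ce^\kappa}{\sqrt i}\Big)^i,$$

which proves the claim.

By cyclicity of the trace, $S_2^{L,\beta}(x,y;t)=\langle a^-_xB_\Lambda(t)\rangle_{\beta,L}$, where $B_\Lambda$ keeps the labels inside $\Lambda$. Lemma 2.4 now shows that the limit $S_2$ exists. It is the average, over the one or two vacua $\Omega$, of

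$$\langle\Omega,\Gamma(a^-_x)\,u(t)\rangle,\qquad u(t)=\Gamma(B(t))\,\Omega.$$

Every term of $\tilde H$ annihilates $\Omega$, so (2.14) gives $\dot u=-\tilde Hu$.

Expand $u=\sum_Xu_X|X\rangle$ over the finite sets $X$ of sites excited relative to $\Omega$. By parity, $u_\emptyset=0$.

*The zero mode.* If $E_{\hat x}=0$, the vector $|\{\hat x\}\rangle$ is the other vacuum. Every term of $\tilde H$ annihilates it on both sides, so this component of $u$ is constant and decouples from the rest.

Put $\psi_x=\langle\Omega_0,\Gamma(a^-_x)\Omega_1\rangle$, which is real. Since $\Gamma(a^-_x)$ lowers the particle number, $\langle\Omega_1,\Gamma(a^-_x)\Omega_0\rangle=0$. The contribution of this component to $S_2$ is thus $Z=\frac12\psi_x\psi_y$.

Only labels containing both $x$ and $\hat x$ contribute to $\psi_x$. So (2.14) gives $|\psi_x|\le2e^{-(\kappa-1)|x-\hat x|}$ and $\psi_{\hat x}\ge\frac12$.

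*Decay in space.* Let $v$ be $u$ with this component, if any, removed. Then $\dot v=-\tilde Hv$. In the spirit of Combes and Thomas [20], put

$$|X|_y=\max_{w\in X}|w-y|,\qquad W_\rho(t)=\sum_Xe^{\rho|X|_y}|v_X(t)|.$$

For $\rho\le\kappa-1$ we have $W_\rho(t)\le\|\Gamma B(t)\|_\rho$, and in particular $W_\rho(0)\le2$. Since $E(X)\le C(1+|X|_y)$, the sums below converge locally uniformly in $t$ for $0\le\rho\le\kappa-2$.

A term $D_a$ acts on $|X\rangle$ only if $X$ meets $K'_a$. It then increases $|X|_y$ by at most $|K_a|$. By (2.13),

$$\sum_a\sum_{X'}e^{\rho|X'|_y}\,|\langle X'|D_a|X\rangle|\le\tfrac1{20}E(X)\,e^{\rho|X|_y}.$$

The first sum in (2.12) multiplies $|X\rangle$ by at least $0.9E(X)$. Hence, for almost every $t$,

$$\dot W_\rho\le-\tfrac12\sum_XE(X)\,e^{\rho|X|_y}|v_X|.\tag{2.17}$$

In particular $W_\rho(t)\le2$ for all $t\geq0$.

Put $\xi=\kappa-3$, so that $e^{-\xi}=C\lambda$. A term of $\Gamma(a^-_x)$ with label $I\ni x$ connects $|X\rangle$ to $\Omega$ only if $X\subset I$. In that case $|X|_y\ge|x-y|-|I|$. Therefore

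$$|\langle\Omega,\Gamma(a^-_x)v(t)\rangle|\le\|\Gamma a^-_x\|_\xi\,e^{-\xi|x-y|}W_\xi(t)\le2e^{-\xi|x-y|}W_\xi(t).\tag{2.18}$$

Together with the bound on $\psi$, this proves (1.4).

*Decay in time.* Assume the hypothesis of (ii). Since $\mathcal H$ is real and symmetric, $S_2$ is symmetric in $x,y$. We may therefore suppose that $\Delta=(1+|y|)^{-\tau}$.

Every set $X$ occurring in $v$ contains a site with nonzero energy. So, if $|X|_y\le R$,

$$E(X)\ge\gamma:=c_1\Delta(1+R)^{-\tau}.$$

The sets with $|X|_y>R$ contribute at most $e^{-R}W_{\xi+1}\le2e^{-R}$ to $W_\xi$. By (2.17), $\dot W_\xi\le-\frac\gamma2(W_\xi-2e^{-R})$, and so

$$W_\xi(t)\le2e^{-\gamma t/2}+2e^{-R}.$$

Choose $R=(\Delta t)^{1/(1+\tau)}$. If $R\ge1$, then $\gamma t\ge2^{-\tau}c_1R$. If $R<1$, use $W_\xi\le2$. In both cases (2.18) gives (1.5).

For $t<0$ we have $S_2^{L,\beta}=-\langle a^+_y\,e^{-|t|\mathcal H}a^-_xe^{|t|\mathcal H}\rangle_{\beta,L}$. The same argument applies with $a^+$ and $a^-$ exchanged, and gives $Z=-\frac12\psi_x\psi_y$. This completes the proof of Theorem 1.1. ∎
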